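\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\T{\mathcal T}
\def\Orb{\mathcal O}
\def\eps{\varepsilon}
\def\Int{\mathop\mathrm{Int}}
\def\Cl{\mathop\mathrm{Cl}}

\begin{document}

\title{Attractors of Lozi maps\\ in the whole hyperbolic triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Misiurewicz and \v Stimac proved that a Lozi-like map has a mixing
attractor if it satisfies a homoclinic condition and stretches by more
than $\sqrt2$. For Lozi maps we remove both assumptions. Whenever $b>0$
and $1+b<a<2-b/2$, a single transitive set is the limit set of almost
every bounded orbit, and it carries the unique physical measure. We show
that this set need not have a trapping region of its own. For $b\le1/3$
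we determine exactly when it is the whole maximal invariant set.
\end{abstract}

\section{Introduction}

This paper takes up the theorem of Misiurewicz and \v Stimac~\cite{MS} on
attractors of Lozi-like maps. The model for those maps is the Lozi family
\[
L(x,y)=(1+y-a|x|,\,bx).
\]
The map $L$ has invariant expanding cones and a trapping disk, so it is
Lozi-like, for all parameters in the triangle
\[
\T=\{(a,b):\ b>0,\ \ a>1+b,\ \ 2a+b<4\}.
\]
The slanted sides of $\T$ are natural limits. Beyond $a=1+b$ an orbit of
period two becomes attracting. On $2a+b=4$ the unstable manifold of one
fixed point reaches the stable manifold of the other.

According to~\cite{MS}, the maximal invariant set $\Lambda$ of the
trapping disk is a mixing attractor under two further conditions.
Condition (L3) asks for a homoclinic point in a prescribed place, and (L4)
asks for a stretching factor larger than $\sqrt2$. For Lozi maps this
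gives the part of $\T$ where $a\sqrt2>b+2$, slightly more than
in~\cite{M}. That part is less than half of $\T$, and it misses Lozi's
original parameters $(1.7,0.5)$.

We prove that everywhere in $\T$ there is one transitive set $A$ which
attracts almost every bounded orbit (Theorem~\ref{t:main}). The conclusion
of~\cite{MS} also holds in its original form on a larger set: $\sqrt2$ can
be lowered to $1.3$, and for $b\le1/3$ the condition (L4) can be dropped,
up to one curve on which $\Lambda$ is transitive but not mixing
(Theorem~\ref{t:mix}). Finally, the original form cannot hold in all of
$\T$, neither for $\Lambda$ nor for $A$ (Theorem~\ref{t:ex}). Our results
concern the Lozi family, and we do not extend them to all Lozi-like maps.
We also leave open the exact set where $A=\Lambda$ when $b>1/3$ and the
stretching factor is below $1.3$.

Several earlier papers are close to ours. The generalizations of~\cite{MS}
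by Kucharski~\cite{K1,K2} keep the bound $\sqrt2$. In~\cite{GMS} a
positive Lyapunov exponent is obtained for a wide class of piecewise
affine maps, without transitivity. For the orientation preserving
border-collision normal form, Ghosh and Simpson~\cite{GS1} introduced the
renormalization that we use, found chaotic sets with $2^n$ components, and
observed their uniqueness numerically. In~\cite{GS2} they used the
two-step expansion inequality that appears in Lemma~\ref{l:small}, and
described numerically a crisis like the one in Section~\ref{s:ex}. The
curve in Theorem~\ref{t:mix} is a known homoclinic tangency curve,
see~\cite{MS,KK}. Invariant measures were studied in~\cite{CL,Y,P}; as far
as we know, uniqueness was available only in parts of $\T$. The idea of
playing stretching against cutting is from~\cite{M}. The new point here is
a count of the cuts that survives as the stretching factor tends to $1$.

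Section~\ref{s:def} contains the definitions and the statements. In
Sections~\ref{s:seg}--\ref{s:ren} we find a periodic orbit whose stable
manifold meets every unstable segment. Section~\ref{s:att} derives the
existence of the attractor, Section~\ref{s:mix} deals with mixing, and
Section~\ref{s:ex} gives the counterexamples. Elementary inequalities are
collected in the Appendix. No computer is needed.

\section{Definitions}\label{s:def}

Throughout, $(a,b)\in\T$. Let $x_n=x_n(z)$ be the first coordinate of
$L^n(z)$. Then $z=(x_0,bx_{-1})$ and $x_{n+1}=1-a|x_n|+bx_{n-1}$. The
divider is $\Gamma=\{x_0=0\}$. Write
\[
a=\mu-\nu=\rho+d,\qquad b=\mu\nu=\rho d,\qquad e=d/\rho,
\]
with $\mu>\nu>0$ and $\rho>d>0$. The fixed point $X$ in the first quadrant
has eigenvalues $-\mu,\nu$, and $\rho$ is the stretching factor
of~\cite{MS}. The triangle $\T$ is given by
$\frac{1+\nu}{1-\nu}<\mu<2$. Hence $e<d<b<2/3$, $\rho>1$, $\nu<1/3$,
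$\mu>6\nu$, and
\begin{equation}\label{e:nu}
\nu>0.3\quad\Longrightarrow\quad b>0.55,\quad 1.55<a<1.7,\quad b/a>0.35.
\end{equation}

Set $V_0=1/(1-\nu)$, and let $D\in\Gamma$ be the point with
$L(D)=(V_0,0)$. The segment $[D,L(D)]$ lies in $W^u(X)$.
Condition (L3) says that $[L(D),L^3(D)]$ meets the straight piece of
$W^s(X)$ that joins $X$ to $\Gamma$. Put
\[
C=a^3-4a+(a^2-2b)\sqrt{a^2+4b}=2\mu^2(\mu-3\nu)-4a.
\]

Fix $V>V_0$ so close to $V_0$ that the strict inequalities checked for
$V_0$ in Lemma~\ref{l:basic} hold also for $V$. Let $\Delta$ be the
triangle
\begin{equation}\label{e:Delta}
x_0+\mu x_{-1}\le V,\qquad x_0-(\mu-2\nu)x_{-1}\le V,\qquad
x_0+\nu x_{-1}\ge-1,
\end{equation}
and set $\Omega=L^2(\Delta)$ and $\Lambda=\bigcap_{n\ge0}L^n(\Delta)$. A
\emph{trapping region} is a nonempty set whose closure is mapped into its
interior.

\begin{theorem}\label{t:main}
For every $(a,b)\in\T$ there is a saddle periodic orbit $\Orb$, with
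period a power of $2$, such that $A=\Cl W^u(\Orb)\subset\Lambda$ has the
following properties.
\begin{enumerate}
\item[\rm(a)] $L|_A$ is transitive. More precisely,
$A=A_0\cup\dots\cup L^{p-1}(A_0)$, where $p$ is a power of $2$, $A_0$ is a
continuum, $L^p(A_0)=A_0$, and $L^p$ is mixing on $A_0$.
\item[\rm(b)] There is an ergodic invariant probability measure $m$ with
support $A$ such that, for Lebesgue almost every $z$ with a bounded
forward orbit, $\omega(z)=A$ and $\frac1n\sum_{i<n}\delta_{L^i(z)}\to m$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:mix}
Assume that $b\le1/3$ or $\rho\ge1.3$. Then the following are equivalent:
{\rm(L3)}; $C\ge0$; $A=\Lambda$; $L|_\Lambda$ is transitive. Moreover,
$L|_\Lambda$ is mixing if and only if $C>0$.
\end{theorem}

This covers the Lozi maps of~\cite{MS}, for which $\rho>\sqrt2$. It also
covers $(a,b)=(1.7,0.5)$, where $\rho>1.32$ and $C>0$.

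\begin{theorem}\label{t:ex}
There are parameters in $\T$ satisfying {\rm(L3)} for which $L|_\Lambda$
is not transitive. There are also parameters in $\T$ for which no trapping
region $U\supset A$ satisfies $\bigcap_{n\ge0}L^n(U)=A$.
\end{theorem}

We begin with some basic properties. Set
$u_n=x_n-\nu x_{n-1}-\frac1{1+\mu}$ and $\ell=\Delta\cap\{u_0=0\}$.

\begin{lem}\label{l:basic}
\begin{enumerate}
\item[\rm(P1)] $L(\Delta)\subset\Int\Delta$, and almost every point with a
bounded forward orbit enters $\Omega$. On $\Lambda$, \eqref{e:Delta} holds
with $V_0$ in place of $V$.
\item[\rm(P2)] On $\Omega$ we have $|x_n|\le V<1/b$ for $n\ge-1$. On
$\Delta\cap\Gamma$ we have $x_1>1/4$.
\item[\rm(P3)] If $a\le3/2$, $z\in\Delta$ and $x_0\ge0\ge x_1$, then
$x_2>0$.
\item[\rm(P4)] If $x_0\ge0$, then $u_1=-\mu u_0$. If $\nu\le0.3$,
$z\in\Delta$ and $u_0\ge0$, then $x_0>0$. Hence $\ell\subset W^s(X)$ when
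$\nu\le0.3$.
\item[\rm(P5)] $u_3(D)$ has the sign of $-C$. If $z\in\Lambda$ and
$x_0\ge0\ge x_1$, then $u_2\ge\min\{u_3(D),1/2\}$.
\item[\rm(P6)] If $a<\sqrt2$, $z\in\Delta$ and $x_0\ge0\ge x_1$, then
$u_{2j}>0$ and $x_{2j}>0$ for all $j\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{e:wedge}
\max\{x_1+\mu x_0,\ x_1-(\mu-2\nu)x_0\}=1+\nu(x_0+\mu x_{-1}).
\end{equation}
So the first two inequalities in~\eqref{e:Delta} are strictly preserved.
They hold eventually along every bounded forward orbit, and they hold with
$V_0$ on $\Lambda$. Together with $x_0\ge0$ they define a triangle
$\Delta_+\subset\Delta$ with one vertex at $(V,0)$ and two on $\Gamma$. At
the latter two, $x_1\ge1-\frac{bV}{\mu-2\nu}>1-\frac32\nu V>\frac14$.

Let $p_n=x_n+\nu x_{n-1}$. If $x_0\le0$, then $p_1=1+\mu p_0$, so
$p_0\ge-1$ gives $p_1>-1$. On $\Delta_+$, checking the vertices gives
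$p_1>-1$, because $(\mu-2\nu)V_0<2$. A bounded forward orbit that never
enters $\Delta_+$ eventually stays in the left half-plane, hence on the
line $p_0=-1/(\mu-1)$. This proves (P1). For (P2), note that on $\Omega$
we have $x_n\le V$ and $x_n\ge-1-\nu V>-V$, and that $bV_0<1$.

For (P3), evaluate the affine function $1+ax_1+bx_0$ at the vertices of
$\Delta_+$. On $\Gamma$ it is positive. At $(V_0,0)$ it equals
$V_0\big(1+a-a^2-\nu(1-\nu)\big)>0$.

The identity in (P4) is immediate. If $z\in\Delta$ and $x_0\le0$, then
$x_0-\nu x_{-1}\le\nu V/(\mu-2\nu)$. For $V_0$, this is less than
$1/(1+\mu)$ if $\mu(1-2\nu)>3\nu-2\nu^2$, which follows from $\mu>6\nu$
and $\nu\le0.3$.

If $x_1\le0$, then $u_2=1+(a-\nu)x_1+bx_0-\frac1{1+\mu}$. This affine
function on $\Delta_+$ exceeds $1/2$ on $\Gamma$. At $(V_0,0)$ it equals
$u_3(D)=-CV_0/(2+2\mu)$. This gives (P5). If $a<\sqrt2$, then $\nu\le0.3$,
and $C<0$ because $\mu^2(\mu-3\nu)<a^3<2a$. So $u_2>0$ under the
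assumptions of (P6), and we continue by induction using (P4).
\end{proof}

We will also need the recurrences
\begin{equation}\label{e:rec}
x_{n+1}=1+\phi(x_n)-\delta x_{n-1},\qquad
\phi(x)=\begin{cases}lx,&x\le0,\\-rx,&x\ge0.\end{cases}
\end{equation}
If $x_{n-1},x_{n+1}\ge0$, eliminating these two terms gives
\begin{equation}\label{e:elim}
x_{n+2}=-(r-1-\delta)-r\phi(x_n)-2\delta x_n-\delta^2x_{n-2}.
\end{equation}
Thus, as long as the terms of one parity are nonnegative, the other terms,
divided by $-(r-1-\delta)$, satisfy~\eqref{e:rec} with the
\emph{renormalized} parameters
\[
(l',r',\delta')=(r^2-2\delta,\ lr+2\delta,\ \delta^2).
\]
The Lozi map has parameters $(a,a,-b)$; we call this \emph{level} $0$.
Level $1$ has parameters $(a^2+2b,\,a^2-2b,\,b^2)$, and level $2$ has
$(\rho^4+d^4,\,a^4-2b^2,\,b^4)$. From level $1$ on, $l,r>1+\delta$, and we
write
\[
l=\lambda+\tau,\quad r=\kappa+\sigma,\quad
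\delta=\lambda\tau=\kappa\sigma,\quad \gamma=1/(1+\kappa),
\]
with $\lambda,\kappa>1$. The quantity $x_n+\sigma x_{n-1}-\gamma$ is
multiplied by $-\kappa$ at each step with $x_n\ge0$.

\section{Unstable segments}\label{s:seg}

For a segment $I$, let $\xi_n$ be the variation of $x_n$ on $I$. A
\emph{u-segment} is a nondegenerate straight segment $I\subset\Omega$ with
$\xi_0\ge\rho\xi_{-1}$. If $x_0$ does not change sign on $I$, then
$\xi_1\ge(a-b/\rho)\xi_0=\rho\xi_0$, so $L(I)$ is a u-segment. We call
$L(I)$ \emph{upper} if $x_0\ge0$ on $I$, and \emph{lower} if $x_0\le0$ on
$I$. The functions $x_0$ and $x_{-1}$ move in opposite directions along an
upper segment, and in the same direction along a lower one.

\begin{prop}\label{p:key}
There is a saddle periodic orbit $\Orb$, disjoint from $\Gamma$, with
negative multipliers and with period a power of $2$, such that $W^s(\Orb)$
meets every u-segment.
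\end{prop}

We prove this in three cases, here and in the next two sections:
\begin{enumerate}
\item[(I)] $\rho^4>1+1/(1+4e)$;
\item[(II)] $(\rho^2-1)(1+d)<\rho(1-d)$ and $\rho^2\ge1.36-1.2e$;
\item[(III)] $\rho^2<1.36-1.2e$.
\end{enumerate}
They cover $\T$. Indeed, if (I) fails, then
$\rho^2-1\le\frac1{2\rho(1+4e)}<\frac1{2+8d}<\frac{1-d}{1+d}$, since
$d<2/3$.

For an upper or lower segment $I$ set
\[
N(I)=\xi_0-d\xi_{-1},\qquad g=g(I)=d\xi_{-1}/N(I).
\]
On subsegments of $I$, $N$ is proportional to the length and $g$ is
constant. Since $\rho\xi_{-1}\le\xi_0\le(a+d)\xi_{-1}$, we have
$\frac e{1+e}\le g\le\frac e{1-e}$. Suppose that $x_0$ does not change
sign on $I$. If its sign is opposite to that of $x_{-1}$, we call the step
from $I$ to $L(I)$ \emph{alternating}, and then $\xi_1=a\xi_0-b\xi_{-1}$.
Otherwise the step is \emph{repeating}, and $\xi_1=a\xi_0+b\xi_{-1}$. The
effects of the two kinds of steps are, respectively,
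\begin{equation}\label{e:steps}
(N,g)\mapsto\big(\rho N,\ e(1+g)\big),\qquad
(N,g)\mapsto\Big(\rho(1+2g)N,\ \frac{e(1+g)}{1+2g}\Big).
\end{equation}
Two repeating steps in a row multiply $N$ by $\rho^2(1+2e+2g(1+e))$. This
is always at least $\rho^2(1+4e)$. After two alternating steps we have
$g\ge e+e^2$, and then it is at least $\rho^2(1+2e)^2$.

Let $Q$ be the orbit of period two whose points $Q_\pm$ have first
coordinates $q_\pm=(1-b\pm a)/(a^2+(1-b)^2)$. Its multipliers are
$-\rho^2$ and $-d^2$. Set
\[
c=\frac{\rho+1}{\rho^2+1}\in(1/\rho,1),\qquad \psi_n=x_n-dx_{n-1}-c.
\]

\begin{lem}\label{l:Q}
Let $z\in\Omega$.
\begin{enumerate}
\item[\rm(a)] If $x_0=0\le x_{-1}$, then $\psi_1>0$.
\item[\rm(b)] If $\psi_0\ge0$, then $x_0>0>x_1$. If $x_0\ge0\ge x_1$, then
$\psi_2=-\rho^2\psi_0$.
\item[\rm(c)] On a u-segment disjoint from $W^s(Q)$, each $\psi_n$,
$n\ge0$, has a constant nonzero sign. Such a segment is also disjoint from
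$W^s(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $\psi_1\ge1-c$. If $\psi_0\ge0$, then $x_0>c-1/\rho>0$ by (P2).
For $x_0\ge0$ we have $x_1+dx_0=1-\rho(\psi_0+c)$, and (b) follows.

By (b), a point with $\psi_n=0$ has alternating signs from then on. Its
orbit is bounded, so it converges to $Q$. This gives the first part of
(c). Suppose that the segment contains $z\in W^s(X)$. Take $n_0$ with
$x_n(z)>0$ for $n\ge n_0$, and a subsegment containing $z$ on which
$x_{n_0}>0$. By expansion there is a first $n>n_0$ for which $x_n$
vanishes somewhere on this subsegment. By (a), $\psi_{n+1}>0$ there, hence
also at $z$. By (b), $x_{n+2}(z)<0$, a contradiction.
\end{proof}

Fix a completely invariant set containing $W^s(Q)$, and call a u-segment
\emph{free} if it misses this set. Let $S$ and $S'$ be the suprema of $N$
over the free upper and the free lower segments, respectively. Both are
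finite. No u-segment stays in the left half-plane forever, so $S>0$ if a
free u-segment exists. We write $I_\pm=I\cap\{\pm x_0\ge0\}$; an empty or
degenerate part has $N=0$.

\begin{lem}\label{l:lower}
If $I$ is a free lower segment and $x_0\le0$ somewhere on $I$, then
$N(I)\le\dfrac{2S}{\rho^2(1+2g)}$.
\end{lem}

\begin{proof}
Suppose that $I$ contains a point $z_*\in\Gamma$. By (P2),
$\psi_2(z_*)=1-c-(a+d)x_1<1-c-\rho/4<0$. So $\psi_2<0$ on $I$, and by
Lemma~\ref{l:Q}(a), $x_1$ does not vanish on $I_+$. Thus $L^2(I_+)$ is
upper. By~\eqref{e:steps} and $e(1+g)\ge g$,
\begin{equation}\label{e:low}
N(I_+)\le\frac S{\rho^2(1+2e(1+g))}\le\frac S{\rho^2(1+2g)},\qquad
N(I_-)\le\frac{S'}{\rho(1+2g)}.
\end{equation}
These bounds hold also if $x_0<0$ on $I$. If instead $x_0>0$ on a free
lower segment, then $N\le S/\rho$.

Let $\nu>0.3$. By Appendix~\ref{a:low}, the sum
$\frac1{\rho(1+2g)}+\frac1{\rho(1+2e(1+g))}$ is at most a constant
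$\theta'<1$. Hence $S'\le\max\{S/\rho,\theta'S'\}$, so $S'\le S/\rho$,
and~\eqref{e:low} gives the result.

Let $\nu\le0.3$. If $z_*$ exists, then $u_1(z_*)=-\mu u_0(z_*)>0$ by (P4).
Since $I$ misses $W^s(X)$, we get $u_1>0$, and so $x_1>0$, on all of $I$.
Therefore $N(I_-)\le S/(\rho^2(1+2g))$, which settles this case. It
follows that $S'\le\max\{2S/\rho,S'/\rho\}$, so $S'\le2S/\rho$.
Now~\eqref{e:low} settles the case when $x_0<0$ on $I$.
\end{proof}

\begin{lem}\label{l:upper}
There is $\theta_0<1$ such that every free upper segment $I$ satisfies
$N(I)\le\theta_0S$, unless $I$ contains a point $z_*\in\Gamma$ and
$\psi_1,x_1,-x_2,x_3$ are positive on $I$. In that case
\begin{equation}\label{e:top}
N(I_+)\le\frac S{\rho^4(1+4e)},\qquad N(I_-)\le\frac S{\rho^4}.
\end{equation}
\end{lem}

\begin{proof}
After one alternating step $g\ge g_1:=e(1+2e)/(1+e)$. After three of them
$g\ge g_3:=e+e^2+e^2g_1$.

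If $x_0>0$ on $I$, then $N(I)\le S/\rho$. If $x_0<0<x_1$ on $I$, then
$N(I)\le S/\rho^2$. If $x_0<0$ on $I$ and $x_1\le0$ somewhere, then
$a>3/2$ by (P3). Since $1+2g_1\ge(1+e)^2$, Lemma~\ref{l:lower} gives
$N(I)\le2S/(\rho^3(1+2g_1))\le2S/a^2\le8S/9$.

Now let $z_*\in I\cap\Gamma$. By Lemma~\ref{l:Q}, $\psi_1>0$ and
$x_1>0>x_2$ on $I$. The first three steps of $I_-$ are alternating. Those
of $I_+$ are repeating, repeating and alternating. As we move away from
$z_*$ along either part, $x_1$ decreases, and $x_2$ and $x_3$ increase. So
if $x_3(z_*)>0$, then $x_3>0$ on $I$, both $L^4(I_\pm)$ are upper,
and~\eqref{e:top} follows. If $x_3(z_*)\le0$, then $a>3/2$, and
Lemma~\ref{l:lower} applies to both $L^3(I_\pm)$. By
Appendix~\ref{a:top},
\begin{equation}\label{e:118}
N(I)\le\frac{2S}{\rho^5}\Big(\frac1{1+2g_3}+\frac1{(1+4e)(1+2g_1)}\Big)
\le\frac{118}{119}\,S.\qedhere
\end{equation}
\end{proof}

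\begin{proof}[Proof of Proposition~\ref{p:key} in case {\rm(I)}]
Let the fixed invariant set be $W^s(Q)$. By Lemma~\ref{l:upper} and (I),
$S\le\theta_1S$ for some $\theta_1<1$. Thus $S=0$, and we can take
$\Orb=Q$.
\end{proof}

\section{Period four}\label{s:four}

Assume (II). Now a segment can follow $Q$ for a long time, with almost no
stretching, and be cut every fourth step. We have to control those cuts.
Set
\[
w_n=1+dx_n+bx_{n-1},\qquad c^*=\frac{1+d}{1+d^2},\qquad
v^*=\frac{1+a}{a^2-b}.
\]
The first inequality in (II) is equivalent to $c^*<v^*$.

\begin{lem}\label{l:valid}
If $x_1\ge0\ge x_2$ and $w_0<v^*$, then $x_3>0$ and
$w_4\le(1-d^4)c^*+d^4w_0<v^*$.
\end{lem}

\begin{proof}
We have $x_1=w_0-dx_0-a|x_0|$ and $x_3=1+a-(a^2-b)x_1+abx_0$. Since
$\rho(a^2-b)-ab=\rho^3>0$, this gives $x_3\ge1+a-(a^2-b)w_0>0$. With the
signs $+,-,+$ at times $1,2,3$, direct substitution gives
$w_4-c^*=d^4(x_1-\rho x_0-c^*)$. Finally, $x_1-\rho x_0\le w_0$.
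\end{proof}

In this section $l,r,\delta,\kappa,\sigma,\gamma$ refer to level $2$. Set
\[
h=(a+b-1)\big(a^2-(1+b)^2\big),\qquad y_j=x_{4j}/h,\qquad
U_j=y_j+\sigma y_{j-1}-\gamma.
\]
If the terms between $x_{4j-4}$ and $x_{4j}$, and those between $x_{4j}$
and $x_{4j+4}$, have signs $+,-,+$, then $y_{j-1},y_j,y_{j+1}$
satisfy~\eqref{e:rec}. Since $r>(1+b)^4-2b^2$, we have $\kappa>1+4b>5b$,
so $\sigma<b^3/5<0.06$. Therefore the number $H=\gamma(1-\sigma)/\sigma^2$
satisfies
\begin{equation}\label{e:H}
\frac1H=\frac{\sigma(\sigma+\delta)}{1-\sigma}<0.13\,\delta,\qquad
H>\frac1{1-\delta}.
\end{equation}

\begin{lem}\label{l:R}
Suppose that $x_1\ge0\ge x_2$, $w_0<v^*$, $-H\le y_0\le0$ and $U_1=0$.
Then $z$ converges to an orbit $R$ of period four, which does not depend
on $z$. This orbit has strict signs $+,+,-,+$ and multipliers
$-\kappa,-\sigma$.
\end{lem}

\begin{proof}
We have $y_1=\gamma-\sigma y_0\in[0,\gamma/\sigma]$, and by
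Lemma~\ref{l:valid}, $x_3>0$ and $w_4<v^*$. Continue the sequence formally
to $\tilde x_5,\dots,\tilde x_8$, using the branches $+,+,-,+$ at times
$4,\dots,7$. Then $\tilde x_8/h=\gamma-\sigma y_1\in[0,\gamma]$.
By~\eqref{e:elim},
\[
(a^2-2b)\tilde x_6=1-a-b-\tilde x_8-b^2x_4<0,\qquad
a\tilde x_5=1-\tilde x_6+bx_4>0.
\]
So the true terms satisfy $x_5>0>x_6$, and $x_7>0$ by
Lemma~\ref{l:valid}. Hence the formal continuation is the true one. By
induction, $y_{j+1}=\gamma-\sigma y_j$ for all $j$, so
$y_j\to\gamma/(1+\sigma)>0$. The intermediate terms are affine functions
of $y_j,y_{j+1}$, so they converge too. The same inequalities show that
the signs in the limit are strict.
\end{proof}

Until we know that points as in Lemma~\ref{l:R} exist, $W^s(R)$ is allowed
to be empty. Let $J$ be an upper segment, disjoint from $W^s(R)$, on which
\begin{equation}\label{e:J}
x_0\le0,\qquad\psi_1\ge0,\qquad w_0<v^*.
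\end{equation}
Put $J_j=\{z\in J:y_0,\dots,y_j\le0\}$. By Lemmas~\ref{l:Q}(b)
and~\ref{l:valid} and induction, on $J_j$ the signs of
$x_0,\dots,x_{4j+3}$ alternate, $\psi_{4j+1}\ge0$, and
$w_{4j},w_{4j+4}<v^*$. So $y_0,\dots,y_{j+1}$ are affine on $J_j$ and move
in the same direction, each at least $\rho^4$ times faster than the
previous one. Orient $J$ so that they decrease. Then $J_j$ is a final
subsegment of $J$, possibly empty.

If $j\ge1$ and $y_j$ has a zero in $J_{j-1}$, call this zero $z_j$ and put
$t_j=-y_{j-1}(z_j)\ge0$. Then $y_{j+1}(z_j)=1+\delta t_j$. We claim that
\begin{equation}\label{e:star}
\text{if $z_j$ and $z_{j+1}$ exist, then}\quad H<t_{j+1}\le1+\delta t_j.
\end{equation}
Indeed, on $[z_j,z_{j+1}]$ the variations of $y_j$ and $y_{j+1}$ are
$t_{j+1}$ and $1+\delta t_j$, which gives the second inequality. On the
same segment $U_{j+1}$ changes sign and $-t_{j+1}\le y_j\le0$. So
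Lemma~\ref{l:R} gives the first one. By~\eqref{e:H} and~\eqref{e:star},
only finitely many points $z_j$ exist.

\begin{lem}\label{l:chain}
A u-segment that meets $W^s(Q)$ also meets $W^s(R)$.
\end{lem}

\begin{proof}
Suppose not. Some image of the segment contains a short upper segment $J$
near $Q_-$, with an endpoint $z$ at which $\psi_1=0$. Replacing $J$ by
$L^2(J)$ if necessary, we may assume $\psi_1\ge0$ on $J$. Since
$w_0(Q_-)=c^*$, \eqref{e:J} holds. We have $y_j(z)<0$ for all $j$, so by
expansion some $z_j$ exists. As $y_{j+1}(z_j)>0>y_{j+1}(z)$, the point
$z_{j+1}$ exists too, and so on. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key} in case {\rm(II)}]
Let the fixed invariant set be $W^s(Q)\cup W^s(R)$. By
Lemma~\ref{l:chain}, it suffices to prove that $S=0$. Let $I$ be
exceptional in Lemma~\ref{l:upper}; we improve the bound for $J=I_-$,
which we may assume nondegenerate. It starts at $z_*$, where $w_0$ is
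largest, and $x_3(z_*)>0$ means $w_0(z_*)<v^*$. Hence~\eqref{e:J} holds.

Consider a free upper segment with $x_0\ge0$, whose terms
$x_{-3},x_{-2},x_{-1}$ have signs $+,-,+$, and which has just made two
alternating steps. Its next step is repeating. If $a<\sqrt2$, then by (P6)
the following one is repeating too. So this segment has $N\le\theta S$,
where
\[
\theta=\frac1{\rho(1+2e+2e^2)}\ \text{ if }a\ge\sqrt2,\qquad
\theta=\frac1{\rho^2(1+2e)^2}\ \text{ if }a<\sqrt2.
\]
Let $k\ge1$ be the first index with $y_k(z_*)>0$. Then $J=J_{k-1}$.

\emph{Case 1: $z_k$ does not exist.} Then $y_k>0$ on $J$, so
$N(J)\le\theta S/\rho^4$.

\emph{Case 2: $t_k\le H$.} By~\eqref{e:H} and~\eqref{e:star}, $z_{k+1}$
does not exist. So $y_{k+1}>0$ on $J_k$, and $N(J_k)\le\theta S/\rho^8$.
On $J'=[z_*,z_k]$ we have $-H\le y_{k-1}\le0$, so $U_k\ne0$ by
Lemma~\ref{l:R}. Since $U_k(z_k)<0$, we get $U_k<0$ and
$0\le y_k<\gamma/\sigma$ on $J'$. Next, $\psi_{4k+1}$ is positive at
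$z_k$, hence on $J'$. By Lemma~\ref{l:valid}, the signs at times
$4k+1,4k+2,4k+3$ are $+,-,+$. Thus $U_{k+1}=-\kappa U_k>0$, and so
$y_{k+1}>0$ on $J'$. The steps at times $4k$ and $4k+1$ are repeating,
so $N(J')\le\theta S/(\rho^8(1+2e)^2)$.

\emph{Case 3: $t_k>H$.} Then $k=1$. Indeed, put
$s_j=y_j-\rho^4y_{j-1}$. If $k\ge2$, then $s_1\le y_1(z_*)\le0$ on $J$,
and $s_{j+1}=1+d^4s_j$ for $j<k$. This gives
$t_k\le s_k(z_k)\le1/(1-d^4)<H$.

So the points $z_1,z_2,\dots$ cut $J$ into finitely many pieces, and all
$t_j$ exceed $H$. On the piece ending at $z_j$, the variation of $y_{j-1}$
is $t_j$. On the next piece, the variation of $y_{j+1}$ is at most
$1+\delta t_j\le1.13\,\delta t_j$. Hence each piece is at most
$1.13\,\delta/\rho^8=1.13\,e^4$ times as long as the previous one. The
first piece has $N\le\theta S/\rho^4$.

Together with~\eqref{e:top}, the three cases give $N(I)\le GS$, where
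\[
G=\frac1{\rho^4(1+4e)}+\frac\theta{\rho^4}
\max\Big\{\frac1{1-1.13\,e^4},\ \frac1{\rho^4}+\frac1{\rho^4(1+2e)^2}\Big\}.
\]
By Appendix~\ref{a:G}, $G<1$. Thus $S=0$, and we can take $\Orb=R$.
\end{proof}

\section{Renormalization}\label{s:ren}

Consider~\eqref{e:rec} with $0<\delta<0.1$ and $l,r>1+\delta$. Put
$\bar l=l-\delta$ and $\bar r=r-\delta$. A \emph{bundle} is a uniformly
bounded family of solutions $(x_n)_{n\ge-1}$ whose initial pairs fill a
nondegenerate segment with $\xi_0\ge\xi_{-1}$. If $x_0\le0$ (respectively
$x_0\ge0$) on a bundle, then shifting time by one gives a bundle and
multiplies $\xi_0$ by at least $\bar l$ (respectively $\bar r$).
\emph{Descendants} of a bundle are obtained by such shifts and by
restrictions to subsegments. By expansion, only countably many members of
a bundle have a zero term or eventually constant sign. So some member has
$x_n>0>x_{n+1}$ for arbitrarily large $n$. The same holds for u-segments.

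Fix $B\in(\frac1{1-\tau},\frac1{1-\delta}]$. Since
\begin{equation}\label{e:wedge2}
\max\{x_{n+1}-\lambda x_n,\ x_{n+1}+(r+\tau)x_n\}
=1+\tau(x_n-\lambda x_{n-1}),
\end{equation}
after passing to a descendant we may assume that the left-hand side is
always at most $B$. It follows that $x_n\le B$ and
$rx_n+\delta x_{n-1}\le rB$. Hence $x_n\ge0$ implies $x_{n+1}\ge1-rB$, and
\begin{equation}\label{e:K}
x_n\ge0\ge x_{n+1}\ \Longrightarrow\ x_{n+2}+\sigma x_{n+1}\ge1-K,
\quad K:=(l+\sigma)(rB-1)+\delta B.
\end{equation}
Moreover, $x_n+\sigma x_{n-1}\ge\gamma$ implies
$x_n\ge\gamma-\sigma B>0$.

If $K<1-\gamma$, then, as in (P6), $x_n\ge0\ge x_{n+1}$ implies
$x_{n+2j}\ge\gamma-\sigma B$ for all $j\ge1$. In this case every bundle
has a descendant that yields a bundle for the renormalized parameters. The
other case is handled by the next lemma.

\begin{lem}\label{l:small}
Let $\delta<0.01$, $l\le r^2$, $B=1/(1-\delta)$ and $K>1/2$. If $K\ge1$,
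then every bundle has a member converging to the positive fixed point. If
$K<1$, then every bundle has a member converging to the cycle of period
two.
\end{lem}

\begin{proof}
Set $T=1/\bar r^2+1/(\bar l\bar r)$. By Appendix~\ref{a:small}, $r>1.2$
and $T<\bar l\bar r$, and if $K\ge1$ then $T<1$. Suppose that a bundle has
no member as required, and let $S>0$ be the supremum of $\xi_0$ over its
descendants. A descendant on which $x_0$ does not vanish has
$\xi_0\le S/\min\{\bar l,\bar r\}$. Now take a descendant with a member
$z_*$ for which $x_0=0$. Then $x_1(z_*)\ge1-\delta B>\gamma$.

Let $K\ge1$. A member with $x_1+\sigma x_0=\gamma$ would converge to the
fixed point. So $x_1+\sigma x_0>\gamma$, and $x_1>0$, on the whole
descendant. Two shifts of its two parts give $\xi_0\le TS$.

Let $K<1$. Then $r<2$, and by~\eqref{e:K} a nonnegative term followed by a
nonpositive one is followed by a positive one. So we may assume from the
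start that all terms satisfy $|x_n|\le B$. Let $h'=r-1-\delta>0.19$, let
primes on $\sigma,\gamma$ refer to the renormalized parameters, and set
$f=-x_2-\sigma'x_0-h'\gamma'$. Since
$\sigma'B/\gamma'=(\sigma'+\delta^2)B<h'$, the inequality $f\ge0$ implies
$x_2<0$. If also $x_1\ge0$, then $x_1>0$ and $x_3>0$. If $x_1\ge0$ and
$f=0$, then by~\eqref{e:elim} the same two conditions hold after a shift
by two, so this member converges to the cycle. Therefore the set
$\{x_1\ge0,\ f\ge0\}$ equals $\{x_1>0,\ f>0\}$, and it is both open and
closed. It contains $z_*$, where $-x_2\ge h'-r\delta B>h'/2$. So the signs
of $x_1,x_2,x_3$ are $+,-,+$ on the whole descendant, and
$\xi_0\le TS/(\bar l\bar r)$.

In both cases $S\le\theta_1S$ with $\theta_1<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key} in case {\rm(III)}]
Here $e<0.3$, $b=\rho^2e<0.3$ and $a=\rho(1+e)<1.3$. By (P6), every
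u-segment yields a bundle at level $1$. By Appendix~\ref{a:ren},
$K<1-\gamma$ at level $1$ if $B$ is close to $1/(1-\tau)$. So we get a
bundle at level $2$.

From level $2$ on we have $\delta<0.01$ and $l\le r^2$, and we take
$B=1/(1-\delta)$. Renormalization replaces $(\bar l,\bar r)$ by numbers at
least $(\bar r^2,\bar l\bar r)$, and $K\ge r-1$. So there is a first level,
at least $2$ and depending only on $(a,b)$, at which $K\ge1-\gamma>1/2$.
Lemma~\ref{l:small} gives a member converging to a specified periodic
solution at that level. This solution has nonzero terms and negative
multipliers. At each level the eliminated terms are affine functions of
their two neighbors, and they are bounded away from zero. Hence the
corresponding point of the u-segment converges to a periodic orbit $\Orb$
that is the same for all u-segments. It misses $\Gamma$, has the same
multipliers, and its period is a power of $2$.
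\end{proof}

\section{Attractor}\label{s:att}

Let $P\in\Orb$ have period $q$, let $W_0$ be a branch of $W^u(P)$, and put
$W_i=L^i(W_0)$ for $i\in\mathbb Z/2q$. The multipliers are negative, so
$A=\bigcup_i\Cl W_i$. Let $J\subset W_0$ be a short u-segment with
endpoint $P$. The map $L^q$ is affine near $P$, and u-segments are
transversal to the stable direction. So Proposition~\ref{p:key} gives the
following.
\begin{enumerate}
\item[$(*)$] For every u-segment $I$ there is $n_0$ such that the sets
$L^{n_0+2qj}(I)$ contain u-segments converging to $J$ as $j\to\infty$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm(a)}]
Let $A_0=\Cl W_0$. The set $\{i:W_i\subset A_0\}$ is closed under
addition, so it is a subgroup of $\mathbb Z/2q$, generated by a divisor
$p$ of $2q$. Then $L^p(A_0)=A_0$. An open set meeting $A_0$ contains a
u-segment $I\subset W_0$. By $(*)$, every point of $W_0$ is a limit of
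points of $L^{n_0+2qj}(I)\subset W_{n_0}$. Hence $p$ divides $n_0$. If $p$
divides $i$, then in the same way the sets $L^{n_0+i+2qj}(I)$ approach
every point of $W_i$, which is dense in $A_0$. So $L^p$ is mixing on
$A_0$.
\end{proof}

For part (b) we combine $(*)$ with a growth estimate and Hopf's argument,
both standard (compare~\cite{Ch,P}). Let $m_I$ be the normalized length on
a u-segment $I$, and write $|I|=\xi_0$. The zeros of $x_0,\dots,x_{n-1}$
cut $I$ into subsegments, whose images under $L^n$ we call \emph{pieces}.
Let $r_n(z)$ be the size of the piece containing $L^n(z)$, and set
$Z_n=\int r_n^{-1}\,dm_I$.

\begin{lem}\label{l:growth}
For every u-segment, $\sup_nZ_n<\infty$.
\end{lem}

\begin{proof}
Choose $k$ with $(2k+1)\rho^{-k}\le1/2$. Each $L^{-j}(\Gamma)$ is a simple
polygonal line, so near any point it consists of at most two straight
arcs. A u-segment meets each arc at most once. By compactness, there is
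$\eps>0$ such that a u-segment with $|I|\le\eps$ gives at most $2k+1$
pieces in $k$ steps. Always $Z_k\le\rho^{-k}|I|^{-1}$ times the number of
pieces, so $Z_k\le Z_0/2+2^k/\eps$. Applying this to each piece gives
$Z_{n+k}\le Z_n/2+2^k/\eps$.
\end{proof}

Call a completely invariant Borel set $E$ \emph{saturated} if, together
with any point, it contains all points forward asymptotic to it.

\begin{lem}\label{l:01}
If $E$ is saturated, then $m_I(E)$ is either $0$ for all u-segments $I$ or
$1$ for all of them.
\end{lem}

\begin{proof}
We first show that $m_I(E)$ is continuous in $I$. We have
$m_I\{|x_n|<t\}\le2tZ_n$. By the Borel--Cantelli lemma, for almost every
$z\in I$ there is $t>0$ with $|x_n|\ge t\,d^{n/2}$ for all $n\ge0$. The
cone $|\zeta_{n+1}|\le d|\zeta_n|$ is backward invariant for the linearized
recurrence, so that recurrence has a nonzero solution which stays in this
cone for all $n\ge-1$. In its direction we get a straight stable segment
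through $z$, of size comparable to $t$, whose points all have the signs of
$z$. Distinct points of $I$ have different sequences of signs, so their
stable segments are disjoint.

Fix $t$ and choose affine coordinates with $I$ on the first axis. The
stable segments contain graphs $s\mapsto(\alpha+\beta s,s)$, $|s|\le s_0$,
with bounded $\beta$. Disjointness gives
$|\beta-\beta'|\le|\alpha-\alpha'|/s_0$. So sliding along them from $I$ to
the line through $I'$ is bi-Lipschitz, with constants tending to $1$ as
$I'\to I$. Letting $t\to0$, we obtain
$\liminf_{I'\to I}m_{I'}(E)\ge m_I(E)$. The complement of $E$ is also
saturated, and continuity follows.

Now suppose that $m_I(E)>0$. By the martingale theorem, for almost every
$z\in E\cap I$ the proportion of $E$ in the piece containing $L^n(z)$
tends to $1$. By Lemma~\ref{l:growth} and Fatou's lemma,
$\limsup r_n(z)>0$ almost everywhere. So some sequence of those pieces
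converges to a u-segment $I'$, and $m_{I'}(E)=1$. By $(*)$ and continuity,
$m_J(E)=1$. The same argument applies to the complement of $E$, which
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm(b)}]
Write $L^n_*m_J=\int m_I\,d\eta_n(I)$, where $\eta_n$ is the distribution
of the pieces of $L^n(J)$. By Lemma~\ref{l:growth}, the measures $\eta_n$
on the space of u-segments are tight. Let $\eta$ be a limit point of their
Ces\`aro averages. Then $m=\int m_I\,d\eta(I)$ is invariant, and its
support lies in $A$. The support is closed, invariant, and contains a
u-segment, so by $(*)$ it equals $A$.

Let $f$ be a continuous function with compact support. The upper and lower
limits of its Birkhoff averages have saturated sublevel sets. By
Lemma~\ref{l:01}, each of them equals one constant almost everywhere on
every u-segment, hence $m$-almost everywhere. By Birkhoff's theorem, both
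constants are $\int f\,dm$. So $m$ is ergodic, and almost every point of
every u-segment is generic for $m$; for such a point $\omega(z)\supset A$.
The saturated set of points whose distance to $A$ tends to zero under
iteration contains $J$, so it also has full measure in every u-segment.
Horizontal segments in $\Omega$ are u-segments. Fubini's theorem and (P1)
now give the result.
\end{proof}

\section{Mixing}\label{s:mix}

If $\nu\le0.3$, then by (P4) and (P5) the condition (L3) is equivalent to
$C\ge0$. We use \cite[Proposition~3.4]{MS}: for a Lozi-like map satisfying
(L3), $\Lambda=\Cl W^u(X)$.

\begin{lem}\label{l:X}
Let $\nu\le0.3$, $C\ge0$ and $A\cap\ell\ne\emptyset$. Then $A=\Lambda$. If
$C>0$, then $u_0$ takes both signs on $W_0$, and $L|_\Lambda$ is mixing.
\end{lem}

\begin{proof}
We have $X\in A$, so $X\in A_0$. Thus $u_0(W_0)$ is a nondegenerate
interval whose closure contains $0$. By (P4), there is $\eps>0$ such that
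$x_0>0$ on $\Delta\cap\{|u_0|\le\eps\}$. Let $|t|\le\eps$, where $t$ has a
sign taken by $u_0$ on $W_0$. For large $j$, pick a point of $W_0$ with
$u_0=\mu^{-2qj}t$. Its images under $L^{2qj}$ converge to the point of the
local unstable manifold of $X$ where $u_0=t$. So, for each sign taken by
$u_0$ on $W_0$, the set $A_0$ contains the corresponding branch of
$W^u(X)$. Hence $A=\Lambda$. If $C>0$, both branches cross $\ell$. Then
$u_0$ takes both signs on $W_0$, so $A_0=\Lambda$ and $p=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mix}]
By~\eqref{e:nu}, $\nu\le0.3$, since $1.3+0.55/1.3>1.7$. If $C<0$, then by
(P4) and (P5), for small $\eps>0$ the set $\Lambda\cap\{u_0>\eps\}$ is
mapped into itself by $L^2$, and its orbit stays away from $X$. So
$L|_\Lambda$ is not transitive, and $A\ne\Lambda$. If $C=0$, then
$L^2$ maps $\Lambda\cap\{u_0\ge0\}$ into itself, so $L|_\Lambda$ is not
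mixing. By Lemma~\ref{l:X}, it remains to prove that $A$ meets $\ell$ when
$C\ge0$.

The unstable line of $Q_-$ is $\{w_0=c^*\}$. Since $q_+>|q_-|$, its part
between $Q_-$ and $\Gamma$ lies in $W^u(Q)$. The endpoint $z_Q\in\Gamma$
has
\[
x_1=c^*,\quad x_2=\frac{1-a-b}{1+d^2},\quad
x_3=\frac{1+\rho-\rho^2-b(\rho+1-1/\rho)}{1+d^2}.
\]

Suppose that $b>1/3$ and $\rho\ge1.3$. Then (I) holds, so
$A=\Cl W^u(Q)$. Using $\nu a<b$ and $\nu>b/2$, at $z_Q$ we get
\[
(1+d^2)(x_3-\nu x_2)\le0.61-1.53\,b+b-\tfrac12b(1-b)<\tfrac13 .
\]
Thus $u_3(z_Q)<0<u_1(z_Q)$, and $W^u(Q_+)$ meets $\ell$.

Suppose now that $b\le1/3$. By Appendix~\ref{a:tip},
\begin{equation}\label{e:tip}
(a^2+2b)(\rho^2-1)\ge1.
\end{equation}
Since $(\rho^2+1)(1+4e)>a^2+2b$, again (I) holds. Assume that
$A\cap\ell=\emptyset$. The set $E=\Cl W^u(Q_+)$ is connected and
$L^2(E)=E$. By (P4), $u_0(Q_+)>0$. So on $E$ the function $u_0$ is
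positive and bounded away from $0$, and all $x_{2j}$ are positive. Let $k$
be the largest integer such that some point of $E$ has
$x_1,x_3,\dots,x_{2k-1}\ge0$. It is finite, because then
$u_{2k}=\mu^{2k}u_0$. For $z_Q$, the level $1$ recurrence shows that $x_4$
and $x_6$ are positive multiples of $\rho^2-1$ and
$(a^2+2b)(\rho^2-1)-1+b^2-d^2$. By~\eqref{e:tip} both are positive, so the
point $L^3(z_Q)\in E$ shows that $k\ge2$.

By connectedness, some $z\in E$ has $\min\{x_1,x_3,\dots,x_{2k-1}\}=0$. By
Lemma~\ref{l:Q}, $x_{2j-1}=0$ implies $x_{2j+1}<0$. Hence $x_{2k-1}=0$ and
$x_{2k+1}<0$. Along the first $2k$ steps, $V_0-x_n-\mu x_{n-1}$ is
multiplied by $\nu$ at each step, and initially it is at most $3V_0$.
Therefore $v=x_{2k}\ge V_0(1-3\nu^{2k})$. Now $u_{2k+2}$ is an affine
function of $v$. Its value at $v=0$ is $a-\nu+\frac\mu{1+\mu}<\frac83$,
and its value at $v=V_0$ is $u_3(D)\le0$. So the point $L^{2k+2}(z)\in E$
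has $0<u_0\le8\nu^{2k}$. For this point
\[
\mu^{2k+1}u_0\le16\,b^{2k}\le\frac{16}{81}<\frac1{1+\mu}.
\]
By induction, $x_n=u_n+\frac1{1+\mu}+\nu x_{n-1}>0$ for all $n\le2k+1$.
This contradicts the maximality of $k$.
\end{proof}

\section{Example}\label{s:ex}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
Consider the path in $\T$ along which first $\nu=0.3$ and
$13/7<\mu\le1.9$, and then $\mu=1.9$ and $0.3\ge\nu\ge0.1$. On this path
$\mu^3-2\mu>\nu(3\mu^2-2)$, that is, $C>0$. So (L3) holds, and $a>\sqrt2$.
At the end of the path $X\in A$, by Theorem~\ref{t:mix}.

Near the beginning of the path $a\to1+b$, so $\rho\to1$ and $h\to0$. Take
the level $2$ parameters, with $\lambda=\rho^4$ and $\tau=d^4$, and
consider the triangle
\[
y_1-\lambda y_0\le2,\qquad y_1+(r+\tau)y_0\le2,\qquad
y_1-\tau y_0\ge-2(r+\tau).
\]
The level $2$ recurrence maps it into its interior when $\lambda$ is close
to $1$. For the first two inequalities this is~\eqref{e:wedge2}. For the
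third, $y_2-\tau y_1$ equals $1+\lambda(y_1-\tau y_0)$ if $y_1\le0$, and
is at least $1-2(r+\tau)$ if $y_1\ge0$.

The triangle stays bounded as $\rho\to1$. Given $x_0=hy_0$ and $x_4=hy_1$
with $(y_0,y_1)$ in it, solve for $x_1,x_2,x_3$ using the branches
$+,-,+$. As $h\to0$, the solutions converge uniformly to
$(1+b,\,-2b,\,1-b)/(1+b^2)$, so they do have those signs. We thus obtain a
trapping region for $L^4$ whose orbit stays away from $X$. By
Theorem~\ref{t:main}(b), $A$ meets this region and $X\notin A$. In
particular, $L|_\Lambda$ is not transitive.

The set of parameters on the path with $X\in A$ is open. Indeed, near each
parameter of the path one of the conditions (I), (II) holds throughout, so
we may use an orbit $\Orb$ that varies continuously. If $X\in A$, then by
Lemma~\ref{l:X} the function $u_0$ takes both signs on $W_0$. This
persists, so for nearby parameters $A$ meets $\ell$ and contains $X$.

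Suppose that for every parameter on the path $A=\bigcap_nL^n(U)$ for some
trapping region $U$. We may assume $U\subset\Delta$. If $X\notin A$, then
for large $n$ the set $L^n(U)$ is a trapping region whose closure misses
$X$. This persists too, and by Theorem~\ref{t:main}(b), $X\notin A$ for
nearby parameters. So the path splits into two disjoint nonempty open
sets, a contradiction.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{The constant in Lemma~\ref{l:lower}}\label{a:low}

Since $g\ge d/a$, \eqref{e:nu} gives $\rho(1+2g)\ge\alpha:=\rho+0.7$ and
\[
\rho(1+2e(1+g))\ge a+d+2d^2/a\ge\beta:=1.55+0.55/\rho+0.385/\rho^2.
\]
As $\alpha-1\ge0.7\rho$, we get $(\alpha-1)(\beta-1)\ge0.7\cdot1.485>1$.
This means that $1/\alpha+1/\beta<1$.

\subsection{Inequality~\eqref{e:118}}\label{a:top}

The two fractions in~\eqref{e:118} decrease in $e$. They equal
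$(1+e)/p_1(e)$ and $(1+e)/p_2(e)$, where
\[
p_1=1+3e+4e^2+4e^3+4e^4,\qquad p_2=1+7e+16e^2+16e^3.
\]
At $e=1/2$ their values are $6/17$ and $1/7$, with sum $59/119$. This
settles $e\ge1/2$. For $e\le1/2$ we use $\rho>1.5/(1+e)$, and it suffices
to show that $1.5^6p_i(e)/p_i(1/2)-(1+e)^6\ge0$. The factors
$1.5^6/p_i(1/2)$ are $2.68\ldots$ and $1.08\ldots$, so each of these two
polynomials has exactly one change of sign in its coefficients. Each is
positive at $0$ and vanishes at $1/2$. Descartes' rule completes the
proof.

\subsection{The inequality $G<1$}\label{a:G}

Let $a=\rho(1+e)\ge\sqrt2$. The expressions $\rho^4(1+4e)$,
$\rho^5(1+2e+2e^2)$ and $\rho^4(1+2e)^2$ increase in both variables, and
decrease in $e$ along the curve $\rho(1+e)=\sqrt2$. So they are at least
their values at $\rho=1$, $e=\sqrt2-1$, which exceed $2.65$, $2.17$ and
$3.34$. Since $e<2/3$, the maximum in $G$ is below $1.3$. Hence
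$G<1/2.65+1.3/2.17<0.98$.

Let $a<\sqrt2$. Then $e<0.415$, so $G\le\max\{G_1,G_2\}$, where
\[
G_1=\frac1{\rho^4(1+4e)}+\frac{1.04}{\rho^6(1+2e)^2},\qquad
G_2=\frac1{\rho^4(1+4e)}+\frac{1+(1+2e)^{-2}}{\rho^{10}(1+2e)^2}.
\]
Both decrease in $\rho$ and $e$. So it suffices to check them on the
segment $\rho^2=1.36-1.2e$, $0\le e\le0.3$. There they are sums of
log-convex functions of $e$, hence convex. At $e=0$ we have $G_1<0.96$ and
$G_2<0.98$. At $e=0.3$ we have $G_1<0.87$ and
$G_2=\frac5{11}+\frac{25}{64}\cdot\frac{89}{64}<0.998$.

\subsection{Level 1 in case (III)}\label{a:ren}

Here $\kappa=\rho^2$, $\sigma=d^2$ and $\tau=\nu^2$. Write $t=\rho^2$. For
$B=1/(1-\nu^2)$, the inequality $K<1-\gamma$ reads
\[
(1+4e+2e^2)(t-1+te^2+\nu^2)+te^2<\frac{1-\nu^2}{1+t}.
\]
Since $\mu^2=a^2+2b-\nu^2\ge t(1+4e)$, we have $\nu^2\le te^2/(1+4e)$. For
$e\le0.3$ it therefore suffices to prove that
\[
(1+4e+2e^2)(t-1)+te^2(3.6+4e+2e^2)<\frac1{1+t}.
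\]
By monotonicity in $t$, we may put $t=1.36-1.2e$. Then
$t(3.6+4e+2e^2)<5.1$, and the left-hand side is at most
$0.36+0.24e+1.02e^2-2.4e^3\le0.36+0.35e$. The right-hand side is at least
$0.42+0.21e$, which is larger.

\subsection{The estimates in Lemma~\ref{l:small}}\label{a:small}

Since $\sigma<\delta<0.01$, we have
$K\le1.02\big(\bar l(\bar r-1)+0.02(\bar l+\bar r)\big)$.
If $r\le1.2$, then $\bar l\le1.44$, so $K<1/2$.
If $T\ge\bar l\bar r$, then $\bar l\bar r<2$ and
$\bar l\bar r^3\le1+\bar r$. Hence $\bar l+\bar r<3$ and
$\bar l(\bar r-1)\le(\bar r^2-1)/\bar r^3<0.39$, so $K<1/2$.
If $T\ge1$, then $\bar r<1.62$, $\bar l<2.66$ and
$\bar l(\bar r-1)\le\bar r/(\bar r+1)<0.62$, so $K<1$.

\subsection{Inequality~\eqref{e:tip}}\label{a:tip}

The condition $C\ge0$ implies $\mu>a>\sqrt2$, and it can be written as
$\mu^2\ge2+3b-2b/\mu^2$. Using this twice, we get $\mu^2\ge2+2b$ and then
$\mu^2\ge2+2b+0.75b^2$. Hence
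\[
a^2+2b=\mu^2+b^2/\mu^2\ge l_0:=2+2b+1.1b^2,\qquad l_0<2.8.
\]
It suffices to show that $\rho^2\ge t:=1+1/l_0$. Since
$\rho^2+b^2/\rho^2=a^2-2b\ge l_0-4b$ and $1/t<0.74$, this follows from
$(1-2b+0.36b^2)\,l_0\ge1$. The left-hand side is at least
$2-2b-2.18b^2-1.48b^3$, which exceeds $1.03$ for $b\le1/3$.

\end{document}
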